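\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{lemS}{Lemma S}
\newtheorem*{lemK}{Lemma K}
\newtheorem*{thmRS}{Theorem RS}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\w}{\omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\title{\normalsize\bf THE POINT OF VIEW OF THE PARTICLE WITHOUT BALLISTICITY:
RANDOM WALKS IN GAUGE-INVARIANT GIBBS ENVIRONMENTS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\footnotesize
We consider uniformly elliptic, finite range random walks on $\Z^d$, $d\ge3$, in Gibbs
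environments whose interaction depends only on the weights of loops and satisfies a
concavity condition. The simplest example is the uniform distribution on all environments
in which every two-step round trip has probability at least $\kappa$. We show that the
environment seen from the particle has an equivalent invariant measure, that the walk is
transient, and that it satisfies a quenched invariance principle. We also determine exactly
when the velocity vanishes. The disorder may be arbitrarily strong, and no symmetry or
ballisticity is assumed. The proofs rest on the fact that this class of environments is
closed under time reversal.
\end{quote}

\section{Introduction.}

A random walk in a random environment is a Markov chain whose transition probabilities are
themselves random. Fix a finite symmetric set of steps $\cR\subset\Z^d\setminus\{0\}$ that
contains the unit vectors, and let $M=\max_{e\in\cR}|e|$. An environment
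$\w=(\w_{x,e})_{x\in\Z^d,e\in\cR}$ assigns a probability vector on $\cR$ to each site. The
compact space $\Omega$ of environments carries the shifts $(T^x\w)_{y,e}=\w_{x+y,e}$ and a
shift-invariant probability measure $\P$, with expectation $\E$. Under the quenched law
$P_x^\w$ the walk starts at $x$, and
\[
P_x^\w(X_{n+1}=y+e\mid X_n=y)=\w_{y,e}.
\]
The local drift is $D(\w)=\sum_e e\,\w_{0,e}$. We call $\P$ uniformly elliptic if all the
$\w_{x,e}$ are bounded below by a positive constant.

The environment seen from the particle, $(T^{X_n}\w)$, is a Markov chain on $\Omega$ with
transition operator $\Pi f(\w)=\sum_e\w_{0,e}f(T^e\w)$. Kozlov \cite{Ko} showed that a law
of large numbers follows once this chain has an invariant measure that is absolutely
continuous relative to $\P$. The difficulty is to produce one. Rassoul-Agha \cite{RA}
constructed a half-space substitute for it in mixing Gibbs environments, assuming Kalikow's
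condition, which forces a non-zero speed. Walks with a preferred direction are by now well
understood. For i.i.d.\ environments the invariant density exists under ballisticity
conditions \cite{BCR,Pe}, and the recent preprints \cite{OAI} prove the directional zero--one
law and show that directional transience implies ballisticity.

Much less is known when there is no preferred direction. In dimension $d\ge3$ one expects
transience (this is Problem 3 of Kalikow \cite{Ka}), an invariant density, and diffusive
behavior. For uniformly elliptic environments these expectations have been confirmed, in
whole or in part, at weak isotropic disorder \cite{BK,BZ,SZ}, when the invariant measure is
explicit \cite{KV,KT}, when the walk is a martingale \cite{La}, and when five coordinates of
the walk ignore the environment \cite{BSZ}. The main non-perturbative example outside these
settings is the i.i.d.\ Dirichlet environment, which is not uniformly elliptic. Sabot
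discovered that its time reversal is again a Dirichlet environment. He used this to prove
transience \cite{S1} and to decide when an invariant density exists \cite{S2}. Orenshtein
and Sabot \cite{OS} extended these results to hypergeometric environments. Among product
measures, however, this reversal property essentially characterizes the Dirichlet law
\cite{Po}.

Our starting point is that this rigidity disappears when independence is given up. Time
reversal preserves the weight of every loop, up to orientation. The reversal property
therefore survives any Gibbs interaction that depends only on loops, and such an interaction
can enforce uniform ellipticity. A second observation is that, in logarithmic coordinates,
this constraint is convex. So the environment and its reversal both have Gaussian
concentration, however strong the interaction is.

This leads to an infinite-dimensional class of uniformly elliptic environments, defined in
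section \ref{sec:model}. Each is specified by weights $\alpha_e>0$ and an interaction
$\Psi$. For $d\ge3$ and every environment in the class we prove the following.
\begin{enumerate}
\item The chain $(T^{X_n}\w)$ has an invariant probability measure $\varphi\,d\P$, and
$\log\varphi$ has Gaussian tails (theorem \ref{thm:inv}).
\item The walk is transient, and its Green function has all moments (theorem \ref{thm:tr}).
\item A quenched invariance principle holds, with a non-degenerate diffusion matrix
(theorem \ref{thm:clt}).
\item The velocity is a positive multiple of $a=\sum_e\alpha_e e$, whatever $\Psi$ is
(theorem \ref{thm:v}).
\end{enumerate}
When $a=0$ the velocity vanishes, so no ballisticity condition holds. The walk is not
reversible, balanced or doubly stochastic, and there is no small parameter. We know of no
earlier uniformly elliptic model of this kind in dimension three for which 1--3 have been
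established.

We do not solve Kalikow's problem for general i.i.d.\ environments, and we do not treat
$d=2$. The loop structure of the interaction is essential to the method.

The paper is arranged as follows. Section \ref{sec:model} defines the environments and proves
their concentration properties, and section \ref{sec:rev} shows that the class is closed
under time reversal. In section \ref{sec:inv} we construct the invariant measure. The use of
the torus and of flows of finite energy there follows \cite{S2}, with concentration in place
of explicit Dirichlet integrals. Section \ref{sec:tr} proves transience. In section
\ref{sec:clt} we verify the criterion of Rassoul-Agha and Sepp\"al\"ainen \cite{RS} for the
invariance principle, by a sensitivity estimate in the spirit of Gloria and Otto \cite{GO}.
Section \ref{sec:v} computes the velocity. One technical lemma is left to the appendix.

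\section{Gauge-invariant environments.}\label{sec:model}

We work with real functions $\ell=(\ell_{x,e})$ on the directed edges, the case of interest
being $\ell=\log\w$. For $f:\Z^d\to\R$ define two such functions by
\[
(\nabla f)_{x,e}=f(x+e)-f(x),\qquad \hat f_{x,e}=f(x).
\]
Let $B\ni0$ be finite, and let $\Psi(\ell)\in[-\infty,\infty)$ depend only on the
$\ell_{x,e}$ with $x\in B$. We call $\Psi$ \emph{admissible} if the following hold.
\begin{itemize}
\item[(G)] \emph{Gauge invariance.} $\Psi(\ell+\nabla f)=\Psi(\ell)$ for all $f$.
\item[(C)] \emph{Concavity.} $\Psi$ is concave and upper semicontinuous, and
$\Psi(\ell+\hat f)\ge\Psi(\ell)$ for all $f\ge0$.
\item[(E)] \emph{Ellipticity.} There is $\kappa>0$ such that $\Psi(\ell)=-\infty$ whenever
$\ell_{0,e}+\ell_{e,-e}<\log\kappa$ for some $e\in\cR$. Moreover, $\Psi$ is finite near
$\ell^*$, where $\ell^*_{x,e}=\log p_e$ for some positive probability vector $p$.
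\end{itemize}

Fix weights $\alpha_e>0$, $e\in\cR$, and put $A=\sum_e\alpha_e$ and $a=\sum_e\alpha_ee$. We
identify environments on the torus $\T_N=(\Z/N\Z)^d$ with periodic environments on $\Z^d$,
and always take $N$ large. Let $\mathrm{Dir}_\alpha$ be the Dirichlet law, whose density on
the simplex is proportional to $\prod_e\w_e^{\alpha_e-1}$. Define
\begin{equation}\label{PN}
\P_N(d\w)=\frac1{Z_N}\exp\Big(\sum_{x\in\T_N}\Psi(\log T^x\w)\Big)
\prod_{x\in\T_N}\mathrm{Dir}_\alpha(d\w_x).
\end{equation}
\emph{From now on $\Psi$ is admissible, and $\P$ is any weak limit of $\P_N$ along a
subsequence.} It is shift-invariant. By (E), $\w_{x,e}\ge\kappa$ for all $x,e$, almost surely
under $\P_N$ and $\P$. Constants $C,c$ depend only on $d,\cR,\alpha,\Psi$.

The basic example is the function $\Psi_\kappa$ that vanishes when
$\ell_{0,e}+\ell_{e,-e}\ge\log\kappa$ for all $e$ and equals $-\infty$ otherwise. It is
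admissible for $\kappa<|\cR|^{-2}$. With $\alpha\equiv1$, it makes $\P_N$ the normalized
Lebesgue measure on
\[
\{\w:\ \w_{x,e}\,\w_{x+e,-e}\ge\kappa\ \text{ for all }x,e\}.
\]
More generally, let $\gamma_1,\dots,\gamma_n$ be closed paths. Write $\ell(\gamma)$ for the
sum of $\ell$ along $\gamma$, and $\gamma^{-1}$ for the reversed path. Then
\[
\Psi_\kappa(\ell)+F_1\big((\ell(\gamma_i))_{i\le n}\big)
+F_2\big((\ell(\gamma_i)-\ell(\gamma_i^{-1}))_{i\le n}\big)
\]
is admissible for any concave $F_1,F_2:\R^n\to\R$ with $F_1$ non-decreasing in each argument.
These functions need not be small, and need not respect any symmetry of the lattice.

The next proposition shows that the class is non-degenerate and reaches strong disorder.

\begin{proposition}\label{prop:ent}
The finite-dimensional marginals of $\P$ are absolutely continuous. If $\Psi=\Psi_\kappa$ and
$\kappa\to0$, then $\P$ converges weakly to the i.i.d.\ $\mathrm{Dir}_\alpha$ law.
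\end{proposition}

\begin{proof}
By (E), $Z_N\ge c^{N^d}$. By semicontinuity, $\Psi$ is bounded above on bounded sets. So the
relative entropy of $\P_N$ with respect to the Dirichlet product measure is at most $sN^d$,
with $s<\infty$. For $\Psi_\kappa$ we may take
$s=-\log\mathrm{Dir}_\alpha(\min_e\w_e\ge\sqrt\kappa)$, which tends to $0$ with $\kappa$.
Relative entropy with respect to a product measure is superadditive and lower semicontinuous.
Hence the marginal of $\P$ on a cube $\Lambda$ has relative entropy at most $s|\Lambda|$.
\end{proof}

In particular, $\w$ is almost surely not reversible, balanced or doubly stochastic. When the
weights are small and $\kappa$ is small enough, most sites send the walk in one random
direction with probability close to one.

We now introduce coordinates $u_x\in\R^\cR$ by
\[
\ell_{x,e}=\log\w_{x,e}=u_{x,e}-\log\sum_{e'}e^{u_{x,e'}},
\]
and write $\partial_{x,e}=\partial/\partial u_{x,e}$. Adding a constant to $u_x$ does not
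change $\w$, so we may take $u_x$ in $H=\{u:\sum_eu_e=0\}$. Moving $u$ with velocity $w$
moves $\ell$ with velocity
\begin{equation}\label{dot}
\dot\ell_{x,e}=w_{x,e}-\sum_{e'}\w_{x,e'}w_{x,e'}.
\end{equation}
In particular $u\mapsto\ell$ is Lipschitz for the Euclidean norms, uniformly in $N$. With
respect to Lebesgue measure on $H^{\T_N}$, the density of $\P_N$ is proportional to $e^W$,
where
\begin{equation}\label{W}
W=\sum_{x,e}\alpha_e\ell_{x,e}+\sum_x\Psi(T^x\ell).
\end{equation}

\begin{lemma}\label{lem:conc}
{\rm(a)} If $f$ is an $L$-Lipschitz function of $u\in H^{\T_N}$, then
$\E_Ne^{f-\E_Nf}\le e^{L^2/(2\kappa A)}$.

{\rm(b)} If $f$ is a polynomial in finitely many of the $\w_{x,e}$, then
\begin{equation}\label{poinc}
\Var_\P f\le\frac1{\kappa A}\sum_{x,e}\E(\partial_{x,e}f)^2.
\end{equation}

{\rm(c)} $\P$ is ergodic.
\end{lemma}

\begin{proof}
Since $u\mapsto\log\sum_ee^{u_e}$ is convex, for $t\in[0,1]$ we have
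\begin{equation}\label{mid}
\ell(tu+(1-t)u')=t\ell(u)+(1-t)\ell(u')+\hat f\qquad\text{for some }f\ge0.
\end{equation}
By (C), the second sum in \eqref{W} is thus concave in $u$. So $\{W>-\infty\}$ is convex, and
on it $\w_{x,e}\ge\kappa$. There, the second derivative of the first sum in a direction
$w\in H^{\T_N}$ is
\[
-A\sum_{x,e}\w_{x,e}\Big(w_{x,e}-\sum_{e'}\w_{x,e'}w_{x,e'}\Big)^2\le-\kappa A|w|^2 .
\]
Hence $W+\kappa A|u|^2/2$ is concave. A measure with this property satisfies the logarithmic
Sobolev inequality of a Gaussian with variance $1/(\kappa A)$, also when it is supported on a
convex set; see \cite{BL}. This gives (a), and \eqref{poinc} for $\P_N$. The functions
integrated in \eqref{poinc} are polynomials, so the inequality passes to the limit.

By (b), the average of the translates of a polynomial over a cube $\Lambda$ has variance
$O(1/|\Lambda|)$. Polynomials are dense in $L^2(\P)$, so (c) follows from the mean ergodic
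theorem.
\end{proof}

\section{Time reversal.}\label{sec:rev}

Let $\pi_N$ be the invariant measure of the walk on $\T_N$, normalized to have total mass
$N^d$, and let $V=\log\pi_N$. The reversed environment is
\[
\check\w_{x,e}=\frac{\pi_N(x+e)}{\pi_N(x)}\,\w_{x+e,-e}.
\]
Put $\ell^\top_{x,e}=\ell_{x+e,-e}$ and $\check\ell=\log\check\w$. Then
\begin{equation}\label{rev}
\check\ell=\ell^\top+\nabla V .
\end{equation}
Let $\check\alpha_e=\alpha_{-e}$. At each site of the torus the incoming and the outgoing
weights both add up to $A$, so Lemma 1 of \cite{S1} applies and reads as follows.

\begin{lemS}[Sabot \cite{S1}]
If $\w$ is i.i.d.\ $\mathrm{Dir}_\alpha$ on $\T_N$, then $\check\w$ is i.i.d.\
$\mathrm{Dir}_{\check\alpha}$.
\end{lemS}

\begin{proposition}\label{prop:rev}
The interaction $\check\Psi(\ell)=\Psi(\ell^\top)$ is admissible, with the same $\kappa$. If
$\w$ has law $\P_N$, then $\check\w$ has the law \eqref{PN} with parameters
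$(\check\alpha,\check\Psi)$.
\end{proposition}

\begin{proof}
We have $(\nabla f)^\top=-\nabla f$ and $\hat f^\top=\hat f+\nabla f$. So $\check\Psi$
inherits (G) and (C). The sums $\ell_{0,e}+\ell_{e,-e}$ are unchanged by $\top$, so (E) holds
too, with $p_{-e}$ in place of $p_e$.

By \eqref{rev}, $\check\ell^\top=\ell-\nabla V$. By (G), therefore,
$\check\Psi(T^x\check\ell)=\Psi(T^x\ell)$ for every $x$. The density in \eqref{PN} is thus
the function $Z_N^{-1}\exp\sum_x\check\Psi(T^x\check\ell)$ of $\check\w$, and lemma S
finishes the proof.
\end{proof}

The function $V$ depends on the whole environment in a way that we cannot control directly.
But \eqref{rev} writes its gradient as the difference of two fields, and lemma
\ref{lem:conc} now applies to each of them.

\section{On the invariant measure.}\label{sec:inv}

We assume $d\ge3$ for the rest of the paper. We use Kozlov's lemma in the form recalled in
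\cite{RA}.

\begin{lemK}[Kozlov \cite{Ko}]
Let $\P$ be ergodic and uniformly elliptic, and let $\Q\ll\P$ be a $\Pi$-invariant
probability measure. Then $\Q$ is equivalent to $\P$, is the only such measure, and is
ergodic for $\Pi$. Moreover, for $\P$-a.e.\ $\w$, $X_n/n\to\E^\Q D$, $P_0^\w$-a.s.
\end{lemK}

\begin{theorem}\label{thm:inv}
There is a unique $\Pi$-invariant probability measure $\Q\ll\P$. Its density $\varphi$
satisfies
\begin{equation}\label{mom}
\E\varphi^t\le e^{Ct^2}\qquad\text{for all real $t$ with }|t|\ge1 .
\end{equation}
The law of large numbers holds, with the deterministic velocity $v=\E^\Q D$.
\end{theorem}

\begin{proof}
Fix $y\in\T_N$. Expanding in Fourier series and using Cauchy--Schwarz, we get, for every $f$
on $\T_N$,
\[
|f(y)-f(0)|^2\le C\Big(N^{-d}\sum_{k\in\Z^d,\,0<|k|\le dN}\frac{N^2}{|k|^2}\Big)
\sum_{x,e}(\nabla f)_{x,e}^2\le C\sum_{x,e}(\nabla f)_{x,e}^2 ,
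\]
because $d\ge3$. So there is a deterministic $\theta=(\theta_{x,e})$ with $|\theta|\le C$ and
$\langle\theta,\nabla f\rangle=f(y)-f(0)$ for all $f$. By \eqref{rev},
\[
V(y)-V(0)=\langle\theta,\check\ell\rangle-\langle\theta,\ell^\top\rangle .
\]
The second term is a $C$-Lipschitz function of the coordinates $u$ of $\w$. The first is a
$C$-Lipschitz function of the coordinates of $\check\w$. By proposition \ref{prop:rev}, lemma
\ref{lem:conc}(a) applies to both. Their means are equal, since $\E_NV(y)=\E_NV(0)$ by shift
invariance. Cauchy--Schwarz now gives
\begin{equation}\label{subg}
\E_Ne^{t(V(y)-V(0))}\le e^{Ct^2},\qquad t\in\R,
\end{equation}
uniformly in $y$ and $N$.

By the normalization, $\pi_N(0)^{-1}=N^{-d}\sum_ye^{V(y)-V(0)}$. For $|t|\ge1$ the function
$s\mapsto s^{-t}$ is convex. Jensen's inequality and \eqref{subg} thus yield
\begin{equation}\label{momN}
\E_N\pi_N(0)^t\le e^{Ct^2},\qquad |t|\ge1 .
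\end{equation}

The probability measure $\pi_N(0)\,d\P_N$ is $\Pi$-invariant. By \eqref{momN}, along a
further subsequence $(\w,\pi_N(0))$ converges in law to a pair $(\w,Y)$, where $\w$ has law
$\P$ and $Y>0$ obeys the same moment bounds. Let $\varphi$ be the conditional expectation of
$Y$ given $\w$. By uniform integrability, $\pi_N(0)\,d\P_N$ converges weakly to
$\Q=\varphi\,d\P$. Since $\Pi$ preserves continuous functions, $\Q$ is invariant. The
conditional Jensen inequality gives \eqref{mom}. The remaining claims follow from lemma
\ref{lem:conc}(c) and lemma K.
\end{proof}

\section{Transience.}\label{sec:tr}

For $\eps\in(0,1/2]$ put $\rho=1-\eps$, and let
\[
G_\eps(x,y)=\sum_{n\ge0}\rho^nP_x^\w(X_n=y),\qquad G(x,y)=\sum_{n\ge0}P_x^\w(X_n=y).
\]

\begin{theorem}\label{thm:tr}
We have $\E\,G(0,0)^q<\infty$ for every $q>0$. In particular, the walk is transient for
$\P$-a.e.\ $\w$.
\end{theorem}

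\begin{proof}
Let $\pi(x)=\varphi(T^x\w)$. The invariance of $\Q$ means that, almost surely, $\pi$ is an
invariant measure for the walk on $\Z^d$. By \eqref{mom} and Borel--Cantelli, $\pi$ grows at
most polynomially. The function $g=G_\eps(\cdot,0)$ satisfies
\begin{equation}\label{gdec}
g(x)=\mathbf 1_{x=0}+\rho\sum_e\w_{x,e}\,g(x+e),\qquad g(x)\le\eps^{-1}e^{-\eps|x|/M},
\end{equation}
so all the sums below converge absolutely. Multiply the equation by $\pi$, or by $\pi g$, and
sum over $x$. Using the invariance of $\pi$, we obtain
\[
\eps\sum_x\pi(x)g(x)=\pi(0),\qquad
\eps\sum_x\pi(x)g(x)^2+\frac\rho2\sum_{x,e}\pi(x)\w_{x,e}(\nabla g)_{x,e}^2=\pi(0)g(0).
\]
In particular,
\begin{equation}\label{energy}
\sum_{x,e}\pi(x)(\nabla g)_{x,e}^2\le4\kappa^{-1}\pi(0)g(0).
\end{equation}

Simple random walk on $\Z^d$ is transient. So there is a deterministic square-summable
$\theta$ with $\langle\theta,\nabla f\rangle=f(0)$ for all finitely supported $f$, and hence
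for $f=g$. By Cauchy--Schwarz and \eqref{energy},
\[
g(0)^2\le4\kappa^{-1}\pi(0)g(0)\sum_{x,e}\frac{\theta_{x,e}^2}{\pi(x)} .
\]
Dividing by $g(0)$ and letting $\eps\to0$ gives
$G(0,0)\le4\kappa^{-1}\sum_{x,e}\theta_{x,e}^2\,\pi(0)/\pi(x)$. The right-hand side has all
moments, by \eqref{mom} and the inequalities of Minkowski and H\"older.
\end{proof}

The next section needs a bound on $S_\eps=\sum_xG_\eps(x,0)^2$. What matters is that the
exponent in it is smaller than $1$.

\begin{lemma}\label{lem:S}
For every $q\ge1$ there is $C_q$ such that $\E S_\eps^q\le C_q\,\eps^{-5q/6}$.
\end{lemma}

\begin{proof}
Let $K=\max_{|x|\le\eps^{-2}}\pi(x)^{-1}$. By \eqref{mom} and a union bound, every moment of
$K$ is $O(\eps^{-\delta})$, for every $\delta>0$. Write $|\cdot|_r$ for the $\ell^r$ norm on
the lattice. By \eqref{gdec}, the sites with $|x|>\eps^{-2}$ contribute at most a constant to
$|g|_1$ and to $|\nabla g|_2^2$. Thus
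\[
|g|_1\le C+\eps^{-1}K\pi(0),\qquad |\nabla g|_2^2\le C+CK\pi(0)G(0,0).
\]
Nash's inequality on $\Z^d$ states that
$|g|_2^2\le C|\nabla g|_2^{2d/(d+2)}|g|_1^{4/(d+2)}$. Since $4/(d+2)\le4/5<5/6$, the lemma
follows from H\"older's inequality and theorems \ref{thm:inv} and \ref{thm:tr}.
\end{proof}

\section{The invariance principle.}\label{sec:clt}

Write $\|\cdot\|$ for the norm of $L^2(\Q)$. Fix a unit vector $\xi\in\R^d$, and let
\[
b=\xi\cdot(D-v),\qquad \chi_\eps=\sum_{n\ge0}\rho^n\Pi^nb .
\]
Then $\chi_\eps=b+\rho\Pi\chi_\eps$, $\E^\Q\chi_\eps=0$, and $|\chi_\eps|\le2M/\eps$. We write
$\chi_\eps(x)$ for $\chi_\eps(T^x\w)$, and define
\begin{equation}\label{hm}
h_{x,e}=\xi\cdot e+\rho(\nabla\chi_\eps)_{x,e},\qquad
m(x)=\sum_e\w_{x,e}h_{x,e}=\xi\cdot v+\eps\chi_\eps(x).
\end{equation}
In this notation, Theorem 2 of \cite{RS} gives the following, for any invariant and ergodic
$\Q$.

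\begin{thmRS}[Rassoul-Agha and Sepp\"al\"ainen \cite{RS}]
Suppose that there is $\beta<1/2$ such that $\|\sum_{j<n}\Pi^jb\|=O(n^\beta)$ for every $\xi$.
Then, for $\Q$-a.e.\ $\w$, the law of $(n^{-1/2}(X_{[nt]}-[nt]v))_{t\ge0}$ under $P_0^\w$
converges weakly in the Skorohod space to that of a Brownian motion. Its diffusion matrix
$\Sigma$ is given by
\[
\xi\cdot\Sigma\xi=\lim_{\eps\to0}\E^\Q\sum_e\w_{0,e}(h_{0,e}-m(0))^2 .
\]
\end{thmRS}

\begin{theorem}\label{thm:clt}
For $\P$-a.e.\ $\w$, the process $(n^{-1/2}(X_{[nt]}-[nt]v))_{t\ge0}$ converges in law under
$P_0^\w$ to a Brownian motion whose diffusion matrix is deterministic and positive definite.
\end{theorem}

\begin{proof}
For $f\in L^2(\Q)$ let
\[
\cD(f)=\E^\Q[f\,(I-\Pi)f]=\tfrac12\,\E^\Q\sum_e\w_{0,e}(f\circ T^e-f)^2 .
\]

$\bullet$ \emph{The norm of $\chi_\eps$ is controlled by its energy.} The function $\Pi^nb$
is a polynomial, and $\sum_{x,e}|\partial_{x,e}\Pi^nb|\le C(n+1)$. So the series for
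$\chi_\eps$ may be differentiated term by term, and \eqref{poinc} applies to $\chi_\eps$.
Differentiating the equation $\chi_\eps=b+\rho\Pi\chi_\eps$ at every site and solving, we find
\begin{equation}\label{der}
\partial_{x,e}\chi_\eps(y)=G_\eps(y,x)\,\w_{x,e}\,(h_{x,e}-m(x)).
\end{equation}
Let $F=\sum_e\w_{0,e}h_{0,e}^2$. Then $F\le C\eps^{-2}$ and
$\E^\Q F\le C(1+\cD(\chi_\eps))$. By \eqref{poinc}, \eqref{der} and shift invariance,
\[
\Var_\P\chi_\eps\le C\,\E\sum_xG_\eps(0,x)^2\,F\circ T^x=C\,\E[S_\eps F].
\]
Split according to whether $S_\eps\le\eps^{-6/7}\varphi$. This gives
\[
\E[S_\eps F]\le\eps^{-6/7}\,\E^\Q F+C\eps^{-2}\,\E[S_\eps;\,S_\eps>\eps^{-6/7}\varphi].
\]
The last term is bounded, by lemma \ref{lem:S}, \eqref{mom} and Markov's inequality with a
high power. In the same way, since $\E^\Q\chi_\eps=0$,
\[
\|\chi_\eps\|^2\le\E[\varphi\,(\chi_\eps-\E\chi_\eps)^2]
\le\eps^{-1/56}\Var_\P\chi_\eps+C .
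\]
Altogether,
\begin{equation}\label{key}
\|\chi_\eps\|^2\le C\eps^{-7/8}\,(1+\cD(\chi_\eps)).
\end{equation}

$\bullet$ \emph{The energy stays bounded.} Let $\eps_k=2^{-k}$, $f_k=\chi_{\eps_k}$, and
$t_k=1+\cD(f_k)^{1/2}$. We have $(I-\Pi)f_k=b-\eps_k\Pi f_k$, and $\Pi$ is a contraction of
$L^2(\Q)$. Hence, by \eqref{key},
\[
\cD(f_{k+1}-f_k)\le\eps_k(\|f_k\|+\|f_{k+1}\|)^2\le C\,2^{-k/8}(t_k+t_{k+1})^2 .
\]
As $\cD^{1/2}$ is a seminorm, $t_{k+1}\le t_k+C2^{-k/16}(t_k+t_{k+1})$. It follows that
$(t_k)$ is bounded. Returning to \eqref{key}, we get
\begin{equation}\label{chi}
\|\chi_\eps\|\le C\eps^{-7/16}\qquad\text{for }\eps=2^{-k},\ k\ge1.
\end{equation}

$\bullet$ \emph{Convergence.} For every $n$ and $\eps$,
\[
\sum_{j<n}\Pi^jb=\chi_\eps-\Pi^n\chi_\eps+\eps\sum_{j=1}^n\Pi^j\chi_\eps .
\]
Choosing a dyadic $\eps$ of order $1/n$, we see that the left-hand side has norm
$O(n^{7/16})$. So theorem RS applies, and $\Q$ is equivalent to $\P$.

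$\bullet$ \emph{Non-degeneracy.} By shift invariance, $\E(h_{0,e}-h_{0,-e})=2\,\xi\cdot e$
for each $e\in\cR$. By Cauchy--Schwarz and ellipticity,
\[
4(\xi\cdot e)^2\le\E\varphi^{-1}\;\E^\Q(h_{0,e}-h_{0,-e})^2
\le\frac2\kappa\,\E\varphi^{-1}\;\E^\Q\sum_{e'}\w_{0,e'}(h_{0,e'}-m(0))^2 .
\]
Letting $\eps\to0$ gives $\xi\cdot\Sigma\xi\ge c(\xi\cdot e)^2$ for all $e\in\cR$. Since
$\cR$ contains the unit vectors, $\Sigma$ is positive definite.
\end{proof}

\section{The velocity.}\label{sec:v}

It remains to decide when $v\ne0$. We shall integrate by parts along the field $h$ of
\eqref{hm}. This field is a gradient, so the interaction responds only to the normalization
of the transition probabilities. For Dirichlet environments, a one-site integration by parts
was used in \cite{ES} to bound the velocity, and the asymptotic direction was identified in
\cite{To}.

Since $\Psi$ may jump to $-\infty$, we first smooth it. Let $\phi_\tau$ be a smooth
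log-concave probability density on $\R^{B\times\cR}$, supported in the ball of radius $\tau$.
Define $\Psi^\tau$ by $e^{\Psi^\tau}=e^\Psi*\phi_\tau$. By Pr\'ekopa's theorem $\Psi^\tau$ is
concave, and for small $\tau$ it is admissible with constant $\kappa/2$. The corresponding
measure $\P_N^\tau$ has a smooth, compactly supported density in $u$.

Let $\Psi'_y$ be the gradient of $\ell\mapsto\Psi^\tau(T^y\ell)$ on the torus, and put
\[
\psi(x)=\sum_{y\in\T_N}\sum_e(\Psi'_y)_{x,e}.
\]
By (C), $\psi(x)\ge0$. Let $w=(w_{x,e})$ be a locally Lipschitz function of the environment
on $\T_N$. By \eqref{W} and the divergence theorem,
\begin{equation}\label{ibp}
\E_N^\tau\Big[\sum_{x,e}\partial_{x,e}w_{x,e}+\sum_{x,e}\alpha_e\dot\ell_{x,e}
+\sum_y\langle\Psi'_y,\dot\ell\rangle\Big]=0,
\end{equation}
with $\dot\ell$ as in \eqref{dot}. The first sum is the divergence of the projection of $w$
onto $H^{\T_N}$, because $w$ does not change when a constant is added to some $u_x$.

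The following lemma is proved in the appendix.

\begin{lemma}\label{lem:trace}
{\rm(a)} For fixed $N$, $\P_N^\tau\to\P_N$ in total variation as $\tau\to0$.

{\rm(b)} There are $\delta,C>0$, independent of $N$ and of small $\tau$, with the following
property. If $f\ge0$ is locally Lipschitz and $f\circ T^x\le e^{\delta|x|}f$ for all
$x\in\Z^d$, then
\[
\E_N^\tau[f\,\psi(0)]\le C\,\E_N^\tau\Big[f+\sum_e|\partial_{0,e}f|\Big].
\]
\end{lemma}

\begin{theorem}\label{thm:v}
There is a constant $c_\Psi\in[0,\infty)$ such that
\begin{equation}\label{vel}
v=\frac{a}{A-1+\E\,G(0,0)+c_\Psi}.
\end{equation}
The denominator lies in $[A,\infty)$. Thus the walk is ballistic if and only if
$a=\sum_e\alpha_ee\ne0$, and in that case it moves in the direction of $a$.
\end{theorem}

\begin{proof}
Fix $\xi$ and $\eps$. For a periodic environment, $\chi_\eps$ and $h$ are periodic. Formula
\eqref{der} then holds in the variables of the torus, with $G_\eps$ replaced by the Green
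function $G^N(y,x)=\sum_{z\in N\Z^d}G_\eps(y,x+z)$. We apply \eqref{ibp} with $w=h$, so that
$\dot\ell=h-\hat m$.

The sum of $\nabla\chi_\eps$ over $x\in\T_N$ vanishes. Therefore
\[
\sum_{x,e}\alpha_e\dot\ell_{x,e}=N^d\,\xi\cdot a-A\sum_xm(x).
\]
On $\Z^d$, $h$ is the gradient of $x\mapsto\xi\cdot x+\rho\chi_\eps(x)$. So
$\langle\Psi'_y,h\rangle=0$ by (G), and
\[
\sum_y\langle\Psi'_y,\dot\ell\rangle=-\sum_xm(x)\psi(x).
\]

For the divergence, let $J_{x,e}=\rho\,\w_{x,e}G^N(x+e,x)$. By \eqref{der}, and since
$\sum_e\w_{x,e}(h_{x,e}-m(x))=0$,
\[
\sum_{x,e}\partial_{x,e}h_{x,e}=\sum_{x,e}J_{x,e}\,(h_{x,e}-m(x)).
\]
The resolvent equations show that the total of $J$ over the edges leaving $x$, and its total
over the edges entering $x$, both equal $G^N(x,x)-1$. Hence
$\langle J,\nabla\chi_\eps\rangle=0$, and
\[
\sum_{x,e}\partial_{x,e}h_{x,e}=\sum_{x,e}J_{x,e}\,\xi\cdot e-\sum_xm(x)(G^N(x,x)-1).
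\]
The first sum on the right runs over the closed paths on $\T_N$. A path of length $n$
contributes $\rho^n$ times its weight times the $\xi$-component of its first step. By cyclic
rotation, the first step may be replaced by the average of all the steps. This average
vanishes if $n<N/M$. So the sum is at most $N^dr_N$ in absolute value, where
$r_N=M\sum_{n\ge N/M}\rho^n$.

Inserting these three expressions in \eqref{ibp} and using shift invariance, we arrive at
\begin{equation}\label{ward}
\Big|\,\xi\cdot a-\E_N^\tau\big[m(0)\,\big(A-1+G^N(0,0)+\psi(0)\big)\big]\Big|\le r_N .
\end{equation}

We now replace $m(0)$ by $\xi\cdot v$. With $\delta$ from lemma \ref{lem:trace}, let
\[
f_\eps=\eps\sum_{y\in\Z^d}e^{-\delta|y|}\,|\chi_\eps(y)| .
\]
This function is bounded by a constant and satisfies the hypotheses of lemma
\ref{lem:trace}(b). By \eqref{hm}, $|m(0)-\xi\cdot v|\le f_\eps$ and
$\eps|h_{0,e}|\le C(\eps+f_\eps)$. Since $G^N(y,0)\le G^N(0,0)$, formula \eqref{der} gives
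$|\partial_{0,e}f_\eps|\le CG^N(0,0)(\eps+f_\eps)$. Thus \eqref{ward} and lemma
\ref{lem:trace}(b) imply
\[
\Big|\,\xi\cdot a-\xi\cdot v\,\big(A-1+\E_N^\tau G^N(0,0)+\E_N^\tau\psi(0)\big)\Big|
\le r_N+C\,\E_N^\tau\big[G^N(0,0)(\eps+f_\eps)\big].
\]

Lemma \ref{lem:trace}(b) with $f=1$ shows that $0\le\E_N^\tau\psi(0)\le C$. Let $\tau\to0$
and then $N\to\infty$, along subsequences for which $\P_N\to\P$ and these numbers converge to
some $c_\Psi$. The subsequences do not depend on $\xi$ or $\eps$. The functions $f_\eps$ and
$G_\eps(0,0)$ are continuous on $\Omega$, and $G^N(0,0)-G_\eps(0,0)\to0$ uniformly. Therefore
\[
\Big|\,\xi\cdot a-\xi\cdot v\,\big(A-1+\E\,G_\eps(0,0)+c_\Psi\big)\Big|
\le C\,\E\big[G(0,0)(\eps+f_\eps)\big].
\]
Finally let $\eps=2^{-k}\to0$. By \eqref{chi},
$\E f_\eps\le C\eps\|\chi_\eps\|(\E\varphi^{-1})^{1/2}\to0$. As $f_\eps$ is bounded and
$G(0,0)$ is integrable, the right-hand side tends to $0$. This proves \eqref{vel}, since $\xi$
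is arbitrary. The bounds on the denominator follow from $1\le\E\,G(0,0)<\infty$.
\end{proof}

\begin{remark}
Theorems \ref{thm:inv}--\ref{thm:clt} use condition (C) only through lemma \ref{lem:conc}.
They remain true for any interaction satisfying (G) and (E) for which $\P_N$ and its reversal
have Gaussian concentration, uniformly in $N$, and $\P$ satisfies a Poincar\'e inequality.
Condition (G) cannot be removed from the argument. In particular, the constraint
$\w_{x,e}\ge\kappa$, which would give an i.i.d.\ environment, is convex but not
gauge-invariant.
\end{remark}

\appendix
\section*{\centering\normalsize APPENDIX}

\begin{proof}[Proof of lemma \ref{lem:trace}]
(a) Let $U=\{\Psi>-\infty\}$. This set is convex, contains $\ell^*$ in its interior, and is
stable under the addition of $\hat f$ with $f\ge0$. Off the boundary of $U$ the function
$e^\Psi$ is continuous, so $e^{\Psi^\tau}\to e^\Psi$ there.

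By \eqref{mid}, the set $K_y=\{u:T^y\ell(u)\in\bar U\}$ is convex. Let $u^*$ be the
coordinates of $\ell^*$. An interior point of $K_y$ can be written as $tu^*+(1-t)u'$, with
$t>0$ and $u'\in K_y$. By \eqref{mid} again, it is mapped into the interior of $U$. So
$T^y\ell(u)\in\partial U$ only when $u\in\partial K_y$, which is a Lebesgue null set. The
unnormalized densities thus converge almost everywhere. They are uniformly bounded and
supported in a fixed compact set, and (a) follows.

(b) On the support of $\P_N^\tau$, all the $\ell_{x,e}$ lie in $[\log(\kappa/2),0]$. There
$\Psi^\tau\le C$. By (E), there is $r>0$ such that $\Psi^\tau\ge-C$ on the ball of radius $r$
around $\ell^*$. Both bounds are uniform in small $\tau$. Apply the tangent inequality for the
concave function $\Psi^\tau(T^y\,\cdot)$, based at $\ell$, to the point
$\ell^*-r\Psi'_y/|\Psi'_y|$. It gives
\[
\langle\Psi'_y,\ell^*-\ell\rangle\ge r|\Psi'_y|-C ,
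\]
which also holds when $\Psi'_y=0$.

Write $f_x=f\circ T^x$, and use \eqref{ibp} with $w_{x,e}=f_x\,(\ell^*_{x,e}-\ell_{x,e})$.
Then $\dot\ell=w+\hat k$, where
\[
k(x)=f_x\sum_e\w_{x,e}\log(\w_{x,e}/p_e)\ge0 .
\]
By (C), $\langle\Psi'_y,\hat k\rangle\ge0$. Also $|f_x-f_y|\le C\delta f_y$ for $x\in y+B$
and $\delta\le1$. Hence, if $\delta$ is small enough,
\[
\langle\Psi'_y,\dot\ell\rangle
\ge f_y\big(\langle\Psi'_y,\ell^*-\ell\rangle-C\delta|\Psi'_y|\big)
\ge f_y\Big(\frac r2|\Psi'_y|-C\Big).
\]
The other two sums in \eqref{ibp} are bounded in absolute value by
$C\sum_x(f_x+\sum_e|\partial_{x,e}f_x|)$. By shift invariance,
\[
\E_N^\tau\big[f\,|\Psi'_0|\big]\le C\,\E_N^\tau\Big[f+\sum_e|\partial_{0,e}f|\Big].
\]
To conclude, note that $f\,\psi(0)\le C\sum_{y\in-B}f_y|\Psi'_y|$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BCR} N. Berger, M. Cohen and R. Rosenthal (2016). Local limit theorem and
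equivalence of dynamic and static points of view for certain ballistic random walks in
i.i.d.\ environments. \emph{Ann. Probab.} \textbf{44}.

\bibitem{BL} S. G. Bobkov and M. Ledoux (2000). From Brunn--Minkowski to Brascamp--Lieb and
to logarithmic Sobolev inequalities. \emph{Geom. Funct. Anal.} \textbf{10}.

\bibitem{BSZ} E. Bolthausen, A.-S. Sznitman and O. Zeitouni (2003). Cut points and diffusive
random walks in random environment. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}
\textbf{39}.

\bibitem{BZ} E. Bolthausen and O. Zeitouni (2007). Multiscale analysis of exit distributions
for random walks in random environments. \emph{Probab. Theory Related Fields} \textbf{138}.

\bibitem{BK} J. Bricmont and A. Kupiainen (1991). Random walks in asymmetric random
environments. \emph{Comm. Math. Phys.} \textbf{142}.

\bibitem{ES} N. Enriquez and C. Sabot (2006). Random walks in a Dirichlet environment.
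\emph{Electron. J. Probab.} \textbf{11}.

\bibitem{GO} A. Gloria and F. Otto (2011). An optimal variance estimate in stochastic
homogenization of discrete elliptic equations. \emph{Ann. Probab.} \textbf{39}.

\bibitem{Ka} S. A. Kalikow (1981). Generalized random walk in a random environment.
\emph{Ann. Probab.} \textbf{9}.

\bibitem{KV} C. Kipnis and S. R. S. Varadhan (1986). Central limit theorem for additive
functionals of reversible Markov processes and applications to simple exclusions.
\emph{Comm. Math. Phys.} \textbf{104}.

\bibitem{Ko} S. M. Kozlov (1985). The method of averaging and walks in inhomogeneous
environments. \emph{Russian Math. Surveys} \textbf{40}.

\bibitem{KT} G. Kozma and B. T\'oth (2017). Central limit theorem for random walks in doubly
stochastic random environment: $\mathcal H_{-1}$ suffices. \emph{Ann. Probab.} \textbf{45}.

\bibitem{La} G. F. Lawler (1982). Weak convergence of a random walk in a random environment.
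\emph{Comm. Math. Phys.} \textbf{87}.

\bibitem{OAI} OpenAI (2026). A directional zero--one law under strict ellipticity; A
directional zero--one law for finite-range-dependent random environments; Directional
transience implies ballisticity. Preprints, \texttt{github.com/openai/math}.

\bibitem{OS} T. Orenshtein and C. Sabot. Random walks in random hypergeometric environment.
arXiv:1804.01406.

\bibitem{Pe} T. Peretz. Environment viewed from the particle and slowdown for ballistic RWRE
in low dimensions. arXiv:2204.12238.

\bibitem{Po} R. Poudevigne. Random walk in random environment and their time-reversed
counterpart. arXiv:1911.02183.

\bibitem{RA} F. Rassoul-Agha (2003). The point of view of the particle on the law of large
numbers for random walks in a mixing random environment. \emph{Ann. Probab.} \textbf{31}.

\bibitem{RS} F. Rassoul-Agha and T. Sepp\"al\"ainen (2005). An almost sure invariance
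principle for random walks in a space-time random environment. \emph{Probab. Theory Related
Fields} \textbf{133}.

\bibitem{S1} C. Sabot (2011). Random walks in random Dirichlet environment are transient in
dimension $d\ge3$. \emph{Probab. Theory Related Fields} \textbf{151}.

\bibitem{S2} C. Sabot (2013). Random Dirichlet environment viewed from the particle in
dimension $d\ge3$. \emph{Ann. Probab.} \textbf{41}.

\bibitem{SZ} A.-S. Sznitman and O. Zeitouni (2006). An invariance principle for isotropic
diffusions in random environment. \emph{Invent. Math.} \textbf{164}.

\bibitem{To} L. Tournier (2015). Asymptotic direction of random walks in Dirichlet
environment. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{51}.

\end{thebibliography}

\end{document}
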